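# Optimal Blind Waveforms for Lossy Targets in Chaotic Enclosures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much energy an incident wave can deliver to $L$ lossy targets in a chaotic enclosure when the field at their positions is unknown. For one target, the largest mean absorbance over all waveforms, antenna arrangements and passive backgrounds is found exactly. It is about $0.64$ with time-reversal symmetry ($\beta=1$) and $0.78$ without it ($\beta=2$). For many targets, the smallest undelivered fraction is asymptotic to $1/(2\beta L)$. For weakly lossy targets we construct multi-tone waveforms that reach these limits with probability approaching one. They strike all targets at once, in equal shares, however strongly the resonances overlap.

---

Shaping an incident wave makes it possible to steer energy through a complex medium, with applications in imaging, communications and wireless power transfer [1]. In the extreme case of coherent perfect absorption, a lossy element collects all the injected energy [2]. Such perfect waveforms exist also in chaotic cavities, where random matrix theory describes their statistics [3–5].

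Most targeting schemes need information from the target. Deposition eigenchannels [6], the bounds on targeted mode transport [7] and prescribed power allocation [8] start from the transmission matrix to it. Other schemes recover this information from changes that the target induces in the scattering matrix [9,10]. Statistical models of enclosures need no such input [11], but they predict the response to a given excitation and do not optimize it.

Li, Suwunnarat and Kottos joined the two viewpoints in their Waveforms with Enhanced Targeting Capabilities (WETACs) [12]. The ergodic version of their scheme uses only the loss strength, the eigenfrequencies and the mode amplitudes at the antennas. Its absorbance is a broadly distributed random variable, which they derived in a single-mode approximation and studied numerically for overlapping resonances. They asked whether simultaneous strikes on several targets can be guaranteed, and what a lossy background does. To our knowledge, the best performance attainable with this information has also remained unknown. A general bound relates mean absorption to the diffusely scattered power [13], but does not say how small that power can be made.

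In this paper we prove a ceiling on the mean absorbance of every waveform designed without target information. It holds for any number of antennas, any coupling and any passive background. It is exact for one target and asymptotically sharp for many. We then design waveforms that deliver this amount with near certainty and divide it equally among the targets. All derivations are given in the supplement.

*Modeling Blind Targeting –* The enclosure is described by an $N\times N$ Hermitian matrix $H$, coupled to $M$ leads by an $N\times M$ matrix $W$. The $L$ targets are the orthonormal columns of an $N\times L$ matrix $U$. These matrices are real if time-reversal (TR) symmetry holds ($\beta=1$) and complex otherwise ($\beta=2$). The scattering matrix is

$$S=1-2iW^\dagger GW,\qquad G=(E-H+iWW^\dagger+i\Gamma)^{-1},\qquad \Gamma=\gamma UU^\dagger. \tag{1}$$

A unit incident vector $v\in\mathbb C^M$ creates the field $\Phi=GWv$. Its absorbance, and the share of target $d$, are

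$$\alpha=1-|Sv|^2=4\Phi^\dagger\Gamma\Phi,\qquad \alpha_d=4\gamma|(U^\dagger\Phi)_d|^2. \tag{2}$$

For a polychromatic waveform these are averaged over the power spectrum. The tight-binding leads of Ref. [12] take the form (1) at each frequency, up to an overall sign. A lossy background is a set of additional, undriven columns of $W$.

We take $U$ uniformly distributed among the orthonormal frames of a subspace of dimension $N'$. A waveform is *blind* if it is independent of $U$. It may depend in any way on $H$, $W$ and $\gamma$.

This is the situation of the ergodic WETAC. Let $H$ belong to the Gaussian orthogonal or unitary ensemble (GOE, GUE), with antennas and targets on distinct sites. Given the eigenvalues and the antenna amplitudes, $U$ is uniform in the eigenbasis on the orthogonal complement of the antenna vectors, so that $N'=N-M$.

For large $N'$, the entries of $\sqrt{N'}U$ in the subspace become independent standard Gaussians. We call this the Porter–Thomas (PT) model.

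*Perfect Waveforms with Uncertain Losses –* Compare two loss operators $UgU^\dagger$ and $Ug'U^\dagger$, with $g$ and $g'$ positive definite. Let $\lambda_j$ be the eigenvalues of $g^{-1}g'$. For every waveform the two absorbances satisfy

$$\left|\sqrt{1-\alpha'}-\sqrt{1-\alpha}\right|\le\rho\equiv\max_j\frac{|\lambda_j-1|}{\lambda_j+1}. \tag{3}$$

This is an application of the Schwarz–Pick lemma, a standard tool of impedance matching [14].

In particular, suppose a waveform is perfectly absorbed at a common loss $\gamma_0$ and meets targets with actual losses $\gamma_d$. Then

$$\alpha\ge\min_d\frac{4\gamma_0\gamma_d}{(\gamma_0+\gamma_d)^2}. \tag{4}$$

For exact perfect waveforms, the single-mode formula in Eq. (9) of Ref. [12] is therefore a lower bound at any coupling.

Equation (3) also shows that passing from uniform frames to the PT model changes $\sqrt{1-\mathbb E\alpha}$ by at most $L\sqrt{2/N'}$, for every enclosure and blind waveform. We state the ceiling in the PT model.

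*The Ceiling for Blind Waveforms –* Let $x$ be a standard Gaussian $L$-vector, real or complex according to $\beta$, with $\mathbb E\,xx^\dagger=1$. A single mode driven at resonance, with the best antenna coupling, has mean absorbance

$$\alpha^*_{\beta,L}=\max_{s>0}\ \mathbb E\,\frac{4s|x|^2}{(1+s|x|^2)^2}. \tag{5}$$

We denote a maximizer by $s^*$.

One might hope to do better by exciting many overlapping modes from many antennas, or by adding a matching network. Let $\alpha^{\max}_{\beta,L}$ be the supremum of $\mathbb E\alpha$ over all $N$, $M$, $H$, $W$, $\gamma$, target subspaces and blind waveforms of any spectrum. For one target,

$$\alpha^{\max}_{\beta,1}=\alpha^*_{\beta,1}\approx\begin{cases}0.64,&\beta=1,\\0.78,&\beta=2.\end{cases} \tag{6}$$

For every $L$, with an absolute constant $c>0$,

$$\alpha^*_{\beta,L}\le\alpha^{\max}_{\beta,L}\le1-\frac cL. \tag{7}$$

For many targets the sharp constant is

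$$\lim_{L\to\infty}L\,(1-\alpha^{\max}_{\beta,L})=\lim_{L\to\infty}L\,(1-\alpha^*_{\beta,L})=\frac1{2\beta}. \tag{8}$$

The proof of Eq. (8) shows why additional modes do not help. Suppose mode $n$ carries a fraction $p_n$ of the power. Fluctuations of the modal loss rates then reflect at least $\sum_np_n^2/(2\beta L)$ to leading order, which is small when the power is widely spread. But the targets also scatter between the modes, and this reflects at least $(1-\sum_np_n^2)/(2\beta L)$. The sum does not depend on the $p_n$.

*Design Scheme for Guaranteed Strikes –* A large mean does not make a strike reliable. For one target, $\beta=1$ and zero tolerance, the single-mode theory of the ergodic WETAC gives $\alpha=4x^2/(1+x^2)^2$ [12]. This falls below $1/2$ in about one case out of three.

We remove these fluctuations by combining several tones. Averaging over frequency is familiar from reverberation chambers [15]. What is needed here is a choice of tones that each reach the mean (5).

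Let $H$ be a GOE or GUE matrix with off-diagonal variance $1/N$ and eigenvalues $E_n$. Let each antenna couple to one site with an energy-independent strength $\sqrt\kappa$. Let $u_n/\sqrt N$ be the vector of amplitudes of mode $n$ at the antennas. With $g_{nj}=1/[N(E_n-E_j)]$, define

$$K_n=\kappa\sum_{j\ne n}g_{nj}u_ju_j^\dagger,\qquad \vartheta_n=\kappa\,u_n^\dagger(1+iK_n)^{-1}u_n,\qquad s_n=\frac{\gamma}{\operatorname{Re}\vartheta_n}. \tag{9}$$

Given a threshold $\Lambda$ and a tolerance $\eta$, call level $n$ *admissible* if

$$\text{(a)}\quad\Big|\sum_{j\ne n}g_{nj}\Big|,\ \ \sum_{j\ne n}g_{nj}^2(1+|u_j|^2),\ \ \|K_n\|\ \le\Lambda;\qquad\text{(b)}\quad\Big|\ln\frac{s_n}{s^*}\Big|\le\eta. \tag{10}$$

Choose $k$ admissible levels and send equal power at the frequencies and incident vectors

$$\hat E_n=E_n+\frac{\operatorname{Im}\vartheta_n}N,\qquad v_n\propto(1-iK_n)^{-1}u_n. \tag{11}$$

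This uses the same data as the ergodic WETAC.

The guarantee is as follows. Fix $\beta$, $M$, $L$, $\kappa>0$ and $\epsilon>0$. There are constants $\Lambda$ and $C$ such that, for all $\gamma,\eta\in(0,1)$ and every $k$, at least $k$ admissible levels exist with probability at least $1-\epsilon$ once $N$ is large. Given such levels, every target $d$ receives a share that obeys

$$\mathbb E\left|\alpha_d-\frac{\alpha^*_{\beta,L}}L\right|\le C\sqrt\gamma+\eta+\frac1{\sqrt k}+o(1). \tag{12}$$

The average is over the targets. The last term vanishes as $N\to\infty$ and is absent in the PT model.

For weak targets, a small tolerance and many tones, all targets thus receive the share $\alpha^*_{\beta,L}/L$ to any prescribed accuracy, with probability as close to one as desired. This answers the question of simultaneous strikes raised in Ref. [12].

Conversely, Markov's inequality gives $\mathbb P(\alpha\ge a)\le\alpha^{\max}_{\beta,L}/a$. For one target, no blind waveform can therefore guarantee more than this design. For many targets, none can reduce the undelivered fraction at leading order.

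*Overlapping Resonances and Broken TR Invariance –* The Ericson parameter, which measures the overlap of resonances, is set by $M$ and $\kappa$. Both are arbitrary in Eq. (12). Even when typical resonances overlap, some modes nearly vanish at the antennas, and condition (10b) selects them. The matrix $K_n$, which need not be small, accounts for the screening of the antennas by all the other modes. For weak coupling $K_n\to0$, and each tone reduces to the single-mode waveform $v_n\propto u_n$ of Ref. [12]. The construction is the same with and without TR symmetry, apart from the value of $s^*$.

*Conclusions –* We have found the limit of blind energy delivery, exactly for one target and asymptotically for many, and waveforms that attain it with near certainty. A lossy background cannot raise this limit.

The design assumes a lossless background and costs bandwidth, since admissible levels are rare when $\gamma$ or $\eta$ is small. The best design for a given background loss remains open.

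For finite $L\ge2$ we have not proved that $\alpha^{\max}_{\beta,L}=\alpha^*_{\beta,L}$, although we conjecture it. The supplement does show that $\mathbb E\alpha\le\alpha^*_{\beta,L}+C\sqrt\gamma$, for every $L$, at any frequency where the sums in (10a) stay bounded once one level is omitted.

---

# Supplemental Materials

States that couple neither to the leads nor to the targets are dropped. The absorbance is then bounded and continuous in $E$, so in proving upper bounds we may avoid the finitely many energies at which a given deterministic matrix is singular. Constants $c,C>0$ may change from line to line, and $\|\cdot\|_2$ is the Hilbert–Schmidt norm.

## I. Derivation of Eq. (3)

Assume $\rho>0$. Put $Y=g^{-1/2}g'g^{-1/2}$ and $\mathcal A=\rho^{-1}(Y-1)(Y+1)^{-1}$, which is Hermitian with norm one. The matrix

$$g(\zeta)=g^{1/2}(1+\zeta\mathcal A)(1-\zeta\mathcal A)^{-1}g^{1/2}$$

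has positive Hermitian part for $|\zeta|<1$, with $g(0)=g$ and $g(\rho)=g'$. The corresponding $S(\zeta)$ is therefore an analytic contraction in the unit disk.

For unit vectors $u$ and $v$, the Schwarz–Pick lemma gives $|u^\dagger S(\rho)v|\le|u^\dagger S(0)v|+\rho$. Maximizing over $u$, and then exchanging $g$ and $g'$, proves Eq. (3). Setting $\alpha=1$ gives Eq. (4).

A standard Gaussian $N'\times L$ matrix factorizes as $X_0=U(X_0^\dagger X_0)^{1/2}$ with $U$ uniform. The two target models thus correspond to $g=\gamma$ and $g'=\gamma X_0^\dagger X_0/N'$. Here

$$\mathbb E\rho^2\le\mathbb E\|X_0^\dagger X_0/N'-1\|_2^2\le2L^2/N',$$

and Minkowski's inequality gives the finite-size bound stated after Eq. (4).

## II. Derivation of Eq. (6)

We first reduce the problem, for every $L$, to an enclosure with one lead. A polychromatic absorbance is an average of monochromatic ones, so we fix $E$ and put $A=E-H$. We write $\Gamma=XX^\dagger$ with $X=\mathcal CX_0$, where $\mathcal C$ is a fixed matrix and $X_0$ is standard Gaussian.

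*One driven lead.* For $\beta=2$, a unitary rotation of the leads gives $v=(1,0,\dots,0)$.

For $\beta=1$, an overall phase and a real rotation give $v=(\cos\theta,i\sin\theta,0,\dots,0)$. Let $W_m$ be the columns of $W$. If $\sin\theta\ne0$, add one site that carries no target amplitude, and replace $A$ by

$$\begin{pmatrix}A&W_2\\W_2^T&0\end{pmatrix}.$$

Attach lead 2 to the new site alone, with unit coupling. Eliminating this site restores the term $iW_2W_2^T$ and multiplies the source in lead 2 by $i$. The real waveform $(\cos\theta,\sin\theta,0,\dots,0)$ in the enlarged real system thus produces the original field. A real rotation again gives $v=(1,0,\dots,0)$.

*Closing the other leads.* Let $P=WW^\dagger-W_1W_1^\dagger\ge0$ and

$$z(\zeta)=2X^\dagger(A+\zeta P+iW_1W_1^\dagger+i\Gamma)^{-1}W_1.$$

Then $\alpha=|z(i)|^2$. By passivity, the rational function $z$ obeys $|z|\le1$ in the upper half-plane. Poisson's formula and convexity give

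$$\alpha\le\int_{-\infty}^\infty|z(t)|^2\,\frac{dt}{\pi(1+t^2)}.$$

For real $t$, $|z(t)|^2$ is the absorbance of a one-lead enclosure of the same symmetry class. It therefore suffices to bound the mean for such enclosures.

*Normal form.* For one lead put $R=\mathcal C^\dagger A^{-1}\mathcal C$, $\psi=\mathcal C^\dagger A^{-1}W_1$ and $\lambda=W_1^\dagger A^{-1}W_1$. In an eigenbasis of $R$, with eigenvalues $R_n$, we may take $\psi_n\ge0$. The rows $x_n^\dagger$ of $X_0$ remain independent standard Gaussian vectors, and we call $n$ a mode. Define

$$y=\sum_n\psi_nx_n,\qquad B=\sum_nR_nx_nx_n^\dagger,\qquad T=(1+iB)^{-1},\qquad\sigma=y^\dagger Ty. \tag{S1}$$

The Woodbury identity gives $iW_1^\dagger(A+i\Gamma)^{-1}W_1=i\lambda+\sigma$. Hence $S=(1-i\lambda-\sigma)/(1+i\lambda+\sigma)$, and

$$1-\alpha=\frac{|\delta|^2}{|2+\delta|^2},\qquad\delta=\sigma-\sigma_0,\qquad\sigma_0=1-i\lambda. \tag{S2}$$

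*One target.* For $L=1$, $B$ is a real number. With $I=|y|^2/(1+\lambda^2)$, Eq. (S2) becomes

$$\alpha=\frac{4I}{|1+iB+I(1-i\lambda)|^2}\le\frac{4I}{(1+I)^2}.$$

The variable $I$ is distributed as $s|x|^2$ for a fixed $s$, so $\mathbb E\alpha\le\alpha^*_{\beta,1}$.

Conversely, an enclosure with a single mode attains $\alpha^*_{\beta,L}$ for every $L$. This proves Eq. (6) and the first inequality in Eq. (7).

With $z=1/s$, the averages in Eq. (5) for $L=1$ are

$$2z\Big[(1+z)\sqrt{\tfrac{\pi}{2z}}\,e^{z/2}\operatorname{erfc}\sqrt{\tfrac z2}-1\Big]\quad(\beta=1),\qquad4z\Big[(1+z)e^z\!\int_z^\infty\!\frac{e^{-t}}t\,dt-1\Big]\quad(\beta=2).$$

Their maxima lie near $z=0.6$ and $z=0.7$, and give the values quoted in Eq. (6).

## III. Derivation of Eq. (7)

All constants in this section are absolute. We may assume $\psi\ne0$, since otherwise $\alpha=0$. Put $t_{jn}=x_j^\dagger Tx_n$ and

$$\mu=\sum_n\psi_n^2t_{nn},\qquad V=\sum_{j\ne n}\psi_j^2\psi_n^2|t_{jn}|^2,\qquad\Theta=|\mu-\sigma_0|^2+\frac2\beta V,\qquad\ell=\operatorname{Re}\operatorname{Tr}T\le L.$$

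*Step 1: random phases.* Multiply the $x_n$ by independent uniform signs ($\beta=1$) or phases ($\beta=2$). This changes neither their joint law nor $T$ and $\Theta$. The variable $\delta$ becomes a polynomial of degree two in these factors, with mean square $\Theta$. For $\beta=1$ this uses $t_{jn}=t_{nj}$.

By Bonami's lemma [16], the fourth moment of a degree-two polynomial in independent signs is at most $81$ times its squared second moment. For $\beta=2$, write each phase as an independent sign times a phase. The mean square over the signs alone is then at most $2\Theta$.

In both cases the fourth moment of $|\delta|$ over the factors is at most $162\,\Theta^2$, so the third is at most $13\,\Theta^{3/2}$. Apply Jensen's inequality to $(2+|\delta|)^{-2}$ with the weight $|\delta|^2/\Theta$. Equation (S2) gives

$$1-\mathbb E\alpha\ \ge\ \mathbb E\,\frac{\Theta}{(2+13\sqrt\Theta)^2}. \tag{S3}$$

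*Step 2: removing one mode.* As is standard for sample covariance matrices [17], let $T_n$ be $T$ with term $n$ deleted from $B$. It is normal, has norm at most one, and its Hermitian part is $T_n^\dagger T_n$. Write $x=x_n$ and

$$\tau_n=x^\dagger T_nx,\qquad b=|T_nx|=|T_n^\dagger x|=\sqrt{\operatorname{Re}\tau_n},\qquad D_n=1+iR_n\tau_n.$$

Then

$$T=T_n-\frac{iR_n}{D_n}T_nxx^\dagger T_n,\qquad|D_n|\ge|R_n|b^2. \tag{S4}$$

In particular, $Tx=T_nx/D_n$ and $x^\dagger T=x^\dagger T_n/D_n$.

Let $Z_n$ be the matrix with columns $\psi_jT_nx_j$ for $j\ne n$. Define

$$\mu_n=\sum_{j\ne n}\psi_j^2x_j^\dagger T_nx_j,\qquad a_n=\operatorname{Re}\mu_n=\|Z_n\|_2^2,\qquad\ell_n=\operatorname{Re}\operatorname{Tr}T_n,$$

$$w_n=\frac{\psi_n^2b^2}{|D_n|^2},\qquad Q_n=\frac{|Z_n^\dagger x|^2}{b^2}.$$

Define $\tilde Q_n$ like $Q_n$, with $T_n^\dagger$ in place of $T_n$. Substitution of Eq. (S4) and the Cauchy–Schwarz inequality give

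$$\operatorname{Re}\mu=\sum_nw_n,\qquad V=\sum_nw_nQ_n=\sum_nw_n\tilde Q_n,\qquad|\operatorname{Tr}T-\operatorname{Tr}T_n|\le1, \tag{S5}$$

$$\left|\sqrt{\operatorname{Re}\mu-w_n}-\sqrt{a_n}\right|\le\sqrt{Q_n},\qquad\Big|\mu-\mu_n-\frac{\psi_n^2\tau_n}{D_n}\Big|\le\sqrt{Q_n\tilde Q_n}. \tag{S6}$$

For the first bound in Eq. (S6), note that $\sqrt{\operatorname{Re}\mu-w_n}$ is the Hilbert–Schmidt norm of $Z_n-iR_nT_nx\,x^\dagger Z_n/D_n$.

*Step 3: a weighted small-ball estimate.* The modes that carry the power may have atypical $x_n$, so we weight each mode by its share. For $\psi_n>0$ let

$$f_n=\frac{w_n}{w_n+a_n+Q_n}.$$

By Eq. (S6), $\operatorname{Re}\mu\le w_n+2a_n+2Q_n$, and hence $\sum_nf_n\le2$.

Fix all $x_j$ with $j\ne n$. Let $\nu_n$ be the probability measure proportional to $f_n(x)e^{-\beta|x|^2/2}dx$, with average $\langle\cdot\rangle$. We claim that, for $0<\epsilon\le1/2$ and any fixed $\tau^*$ with $\operatorname{Re}\tau^*>0$,

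$$\nu_n\big(|\tau_n-\tau^*|<\epsilon\operatorname{Re}\tau^*\big)\le C\epsilon\sqrt{1+\ell_n},\qquad\nu_n\big(Q_n\le\epsilon^2a_n\big)\le C\epsilon\sqrt{1+\ell_n}. \tag{S7}$$

The second bound assumes $a_n>0$.

Let $\partial_h$ be the real derivative in $x$ along a vector $h$. We have $|\partial_hb|\le|h|$ and $|\partial_h\tau_n|\le2b|h|$. With Eq. (S4), these give

$$|\partial_h\ln w_n|\le\frac{6|h|}b,\qquad|\partial_hQ_n|\le(a_n+3Q_n)\frac{|h|}b,\qquad|\partial_h\ln f_n|\le\frac{9|h|}b.$$

For a vector field $h(x)$ put $J_h=\beta\operatorname{Re}h^\dagger x-\operatorname{div}h$. Integration by parts on $\mathbb R^{\beta L}$ yields, for a test function $F$,

$$\big|\langle\partial_hF\rangle-\langle FJ_h\rangle\big|\le9\,\big\langle|F||h|/b\big\rangle. \tag{S8}$$

All fields used below vanish linearly at $x=0$, so the origin contributes no boundary term.

*First bound in Eq. (S7).* Write $T_n=T'+iT''$ with commuting Hermitian $T'$ and $T''$, which are real for $\beta=1$. Take $h_1=T'x$ and $h_2=T''x$. Then

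$$|h_1|^2+|h_2|^2=b^2,\qquad J_{h_1}=\beta(b^2-\ell_n),\qquad J_{h_2}=\beta(x^\dagger T''x-\operatorname{Tr}T'').$$

Equation (S8) with $h=h_1$ and $F=1$ gives $\langle b^2\rangle\le\ell_n+9$. With $h=h_i$ and $F=J_{h_i}$ it gives $\langle J_{h_i}^2\rangle\le4\langle b^2\rangle+9\langle|J_{h_i}|\rangle$. Hence $\langle|J_{h_i}|\rangle\le C\sqrt{1+\ell_n}$.

Now let $F_1$ and $F_2$ be the real and imaginary parts of $(\tau_n-\tau^*)/\operatorname{Re}\tau^*$, each clipped to $[-\epsilon,\epsilon]$. The sum $\partial_{h_1}F_1+\partial_{h_2}F_2$ is nonnegative. On the event in question it equals $2b^2/\operatorname{Re}\tau^*\ge1$. Since $|F_i|\le\epsilon$, Eq. (S8) proves the first bound.

*Second bound in Eq. (S7).* Let $\Pi=Z_nZ_n^\dagger/a_n$, replaced by its entrywise real part for $\beta=1$. It is positive semidefinite with unit trace. Put $q=x^\dagger\Pi x$ and $\varrho=q/b^2=Q_n/a_n$, and note that $|\Pi x|\le\sqrt q$.

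Equation (S8) with $h=\Pi x$ and $F=b^2$ gives $\beta\langle b^2q\rangle\le\beta\langle b^2\rangle+11\langle b\sqrt q\rangle$. Hence $\langle b\sqrt q\rangle\le C\sqrt{1+\ell_n}$.

Next take $h=\Pi x/\sqrt{\varrho+\epsilon^2}$. It satisfies $|h|\le b$ and $\operatorname{Re}h^\dagger x\le b\sqrt q$. Since $\partial_{\Pi x}\varrho\le2\varrho+2\varrho^{3/2}$,

$$\operatorname{div}h\ \ge\ \frac{\beta}{\sqrt{\varrho+\epsilon^2}}-\frac{\varrho+\varrho^{3/2}}{(\varrho+\epsilon^2)^{3/2}}\ \ge\ \frac{\epsilon^2}{(\varrho+\epsilon^2)^{3/2}}-1.$$

Equation (S8) with $F=1$ now gives

$$\big\langle\epsilon^2(\varrho+\epsilon^2)^{-3/2}\big\rangle\le10+2\langle b\sqrt q\rangle.$$

The integrand is at least $1/(2\sqrt2\,\epsilon)$ when $\varrho\le\epsilon^2$. This proves the second bound.

*Step 4: summing over modes.* Let $\epsilon\le1/100$ and suppose $\Theta\le\epsilon^2$. Then $|\operatorname{Re}\mu-1|\le\epsilon$ and $V\le\epsilon^2$.

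Call a mode *quiet* if $Q_n+\tilde Q_n\le8\epsilon^2$. By Eq. (S5), the weights $w_n$ of the other modes sum to at most $1/4$, so those of the quiet modes sum to at least $1/2$. By Eq. (S6), a quiet mode has $w_n+a_n+Q_n\le2$. Therefore $\sum_{\rm quiet}f_n\ge1/4$.

There are two cases for a quiet mode, distinguished by the $x_j$ with $j\ne n$ alone.

If $a_n\ge1/2$, then $Q_n\le16\epsilon^2a_n$.

If $a_n<1/2$, then $\sigma^*=\sigma_0-\mu_n$ has real part above $1/2$, and Eq. (S6) gives $|\psi_n^2\tau_n/D_n-\sigma^*|\le2\epsilon$. The map $\tau\mapsto\psi_n^2\tau/(1+iR_n\tau)$ is an automorphism of the right half-plane, so it preserves the distance $|\tau-\tau'|/|\tau+\overline{\tau'}|$. Let $\tau^*$ be the preimage of $\sigma^*$, which does not depend on $x_n$. Its distance from $\tau_n$ is at most $3\epsilon$, which implies $|\tau_n-\tau^*|<7\epsilon\operatorname{Re}\tau^*$.

In either case $x_n$ lies in a set $\mathcal B_n$, determined by the other modes, whose measure is bounded by Eq. (S7). Since $\ell_n\le\ell+1$, we obtain for every $\ell_0\ge0$

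$$\mathbb P(\Theta\le\epsilon^2,\ \ell\le\ell_0)\le4\sum_n\mathbb E\big[f_n\mathbf 1_{\mathcal B_n}\mathbf 1_{\ell_n\le\ell_0+1}\big]\le C\epsilon\sqrt{1+\ell_0}. \tag{S9}$$

The last step uses $\sum_nf_n\le2$. After enlarging $C$, the bound between the outer terms holds for all $\epsilon>0$.

Taking $\ell_0=L$ shows that $\Theta\ge c/L$ with probability at least $1/2$. Equation (S3) then proves Eq. (7).

## IV. Derivation of Eq. (8)

Choose $s=1/L$ in Eq. (5). The variable $|x|^2/L$ has mean one, variance $2/(\beta L)$ and fourth central moment $O(L^{-2})$. Hence $\limsup L(1-\alpha^*_{\beta,L})\le1/(2\beta)$.

For the converse, take any sequence of systems (S1) with $L\to\infty$ and $L(1-\mathbb E\alpha)$ bounded. We must show that its limit points are at least $1/(2\beta)$, and we may pass to subsequences. Constants may now depend on the sequence. The symbols $o_P$ and $O_P$ refer to convergence and boundedness in probability, uniformly in the mode indices.

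*Step 1: deterministic weights.* By Eq. (S3), $L\Theta$ is tight. By Eq. (S9), for any $\theta,K>0$,

$$\mathbb P(\ell\le\theta L)\le\mathbb P(L\Theta>K)+C\sqrt{K(\theta+1/L)}.$$

Choose $K$ large and then $\theta$ small. It follows that $m=\mathbb E\operatorname{Tr}T$ satisfies $c_0L\le\operatorname{Re}m\le|m|\le L$ for some $c_0>0$.

Resampling one of the $L$ columns of $X_0$ changes $B$ by a Hermitian matrix of rank at most two. The trace bound in Eq. (S5) holds for any Hermitian rank-one change, so $\operatorname{Tr}T$ changes by at most $2$. The Efron–Stein inequality bounds the variance by half the sum of the mean squared changes [18]. Thus $\mathbb E|\operatorname{Tr}T-m|^2\le2L$.

Also $\mathbb E|\tau_n-\operatorname{Tr}T_n|^2\le2L$, so $\tau_n=m+O_P(\sqrt L)$. Define

$$d_n=1+iR_nm,\qquad p_n=\frac{\psi_n^2\operatorname{Re}m}{|d_n|^2}.$$

Since $|R_n/d_n|\le1/\operatorname{Re}m$, every mode with $\psi_n>0$ has

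$$D_n/d_n=1+o_P(1),\qquad w_n/p_n=1+o_P(1). \tag{S10}$$

To sum these relations we need uniform integrability. On the event $\ell_n\ge c_0L/2$, at least $c_0L/4$ eigenvalues of $T_n^\dagger T_n$ are at least $c_0/4$. On this event $L/\operatorname{Re}\tau_n$ therefore has bounded moments of every fixed order as $L\to\infty$. Moreover, Eq. (S4) gives

$$|d_n/D_n|\le1+\frac{|x_n|^2+L}{\operatorname{Re}\tau_n}.$$

So $(w_n/p_n)\mathbf 1_{\ell_n\ge c_0L/2}$ is bounded in mean square, and tends to one in mean, uniformly in $n$.

All these indicators equal one when $\ell\ge c_0L/2+1$, an event whose probability tends to one. Hence $\operatorname{Re}\mu/\sum_np_n\to1$ in probability. Since $\operatorname{Re}\mu\to1$ in probability, $\sum_np_n\to1$.

Order the modes by decreasing $p_n$, and pass to a subsequence on which $p_n\to\bar p_n$ for each $n$. As $p_n\le C/n$,

$$\sum_np_n^2\to\mathcal I\equiv\sum_n\bar p_n^{\,2}.$$

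*Step 2: scattering between modes.* Let $T_{jn}$ be $T$ with modes $j$ and $n$ deleted. Using Eq. (S4) twice,

$$t_{jn}=\frac{x_j^\dagger T_{jn}x_n}{(1+iR_jx_j^\dagger T_{jn}x_j)\,D_n}=\frac{x_j^\dagger T_{jn}x_n}{d_jd_n}\,(1+o_P(1)).$$

It follows that

$$\Xi_{jn}\equiv\frac{L\psi_j^2\psi_n^2|t_{jn}|^2}{p_jp_n}=\frac L{\operatorname{Re}m}\cdot\frac{|x_j^\dagger T_{jn}x_n|^2}{\operatorname{Re}m}\,(1+o_P(1)).$$

The first factor is at least one. The second has mean $\mathbb E\|T_{jn}\|_2^2/\operatorname{Re}m\to1$ and a bounded second moment. Therefore $\mathbb E\min(\Xi_{jn},K)\ge1-C/K-o(1)$.

For large $L$ we have $\min(LV,2K)\ge\sum_{j\ne n}p_jp_n\min(\Xi_{jn},K)$. Thus

$$\liminf\ \mathbb E\min(LV,2K)\ge(1-\mathcal I)(1-C/K). \tag{S11}$$

*Step 3: fluctuations of the modal losses.* The variable $\Omega=\sqrt L(\mu-\sigma_0)$ is tight. Pass to a subsequence on which it converges in law to $\Omega_\infty$.

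Fix $k$ with $\bar p_k>0$. If there is none, then $\mathcal I=0$ and Eq. (S12) below is trivial. For $n\le k$, the variables $r_n=(|x_n|^2-L)/\sqrt L$ converge to independent centered Gaussians of variance $2/\beta$.

Resample the length of one such $x_n$, keeping its direction, and mark the new quantities by primes. The law of the configuration is unchanged, and so is the value of $\mu_n$. Equations (S5) and (S10) give $Q_n,\tilde Q_n\le V/w_n=O_P(1/L)$, both before and after the resampling. By Eq. (S6),

$$\Omega-\Omega'=\sqrt L\,\frac{\psi_n^2(\tau_n-\tau_n')}{D_nD_n'}+o_P(1)=c_n(r_n-r_n')+o_P(1),\qquad c_n=\frac{\psi_n^2m}{d_n^2}.$$

Here we used $\tau_n'/\tau_n=|x_n'|^2/|x_n|^2$. The coefficients are deterministic and satisfy $p_n\le|c_n|\le p_n/c_0$.

Resampling the $k$ lengths in turn gives

$$\Omega=\sum_{n\le k}c_nr_n+\Omega_0+o_P(1),$$

where $\Omega_0$ is tight and independent of $r_1,\dots,r_k$. Along a further subsequence, $\Omega_\infty$ is thus the sum of a centered Gaussian variable and an independent one. The Gaussian has mean square at least $(2/\beta)\sum_{n\le k}\bar p_n^{\,2}$. Since $k$ was arbitrary,

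$$\mathbb E|\Omega_\infty|^2\ge\frac2\beta\,\mathcal I. \tag{S12}$$

*Step 4: conclusion.* We have

$$\min(L\Theta,5K)\ge\min(|\Omega|^2,K)+\frac2\beta\min(LV,2K).$$

The integrand in Eq. (S3) increases with $\Theta$, so

$$L(1-\mathbb E\alpha)\ge\frac{\mathbb E\min(L\Theta,5K)}{(2+13\sqrt{5K/L})^2}.$$

Let $L\to\infty$ and then $K\to\infty$. By Eqs. (S11) and (S12), the lower limit is at least

$$\frac14\cdot\frac2\beta\,[\mathcal I+(1-\mathcal I)]=\frac1{2\beta}.$$

This proves Eq. (8).

## V. Derivation of Eq. (12)

We first work in the PT model. The antenna amplitudes $u_n$ and target amplitudes $x_n$ of the eigenmodes of $H$ are then standard Gaussian vectors, independent of each other and of the spectrum. Constants may depend on $M$, $L$ and $\kappa$, and in the error estimate also on $\Lambda$.

*Error estimate.* Treat the targets as $L$ additional ports, and put $\phi_n=(\sqrt\kappa\,u_n,\sqrt\gamma\,x_n)/\sqrt N$. The share $\alpha_d$ is the power sent into port $d$ by the unitary matrix

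$$\mathcal S=2\Big(1+i\sum_j\frac{\phi_j\phi_j^\dagger}{E-E_j}\Big)^{-1}-1=2\mathcal T-1-\frac{2i\,\mathcal T\phi_n\phi_n^\dagger\mathcal T}{E-E_n+i\phi_n^\dagger\mathcal T\phi_n}. \tag{S13}$$

Here $\mathcal T=(1+i\mathcal K)^{-1}$ and $\mathcal K=\sum_{j\ne n}\phi_j\phi_j^\dagger/(E-E_j)$.

Let $n$ be admissible. Define $\mathcal T^0$ and $\mathcal S^0$ by replacing $\mathcal K$ with $K_n\oplus0$, and put $e=\|\mathcal K-K_n\oplus0\|$. Then

$$\|\mathcal T-\mathcal T^0\|\le e,\qquad\operatorname{Re}\phi_n^\dagger\mathcal T^0\phi_n\ge\frac{|\phi_n|^2}{1+\Lambda^2}.$$

Equation (S13) gives $\|\mathcal S-\mathcal S^0\|\le Ce$ when $e(1+\Lambda^2)\le1/2$. For larger $e$ the same bound follows from unitarity.

We now average $e$ over the $x_j$. At $E=E_n$, condition (10a) bounds the mean square norm of the antenna–target block of $\mathcal K$ by

$$\kappa\gamma L\sum_jg_{nj}^2|u_j|^2\le C\gamma,$$

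and that of the target block by

$$\gamma^2\Big[L\Big(\sum_jg_{nj}\Big)^2+2L^2\sum_jg_{nj}^2\Big]\le C\gamma^2.$$

By (10b), $N|\hat E_n-E_n|\le(1+\Lambda^2)\operatorname{Re}\vartheta_n\le C\gamma$. By (10a), all other levels are at least $1/(N\sqrt\Lambda)$ away from $E_n$. For small $\gamma$, moving from $E_n$ to $\hat E_n$ therefore changes $\mathcal K$ by at most

$$C\gamma\sum_jg_{nj}^2\big(\kappa|u_j|^2+\gamma|x_j|^2\big),$$

whose mean is $O(\gamma)$. Thus $\mathbb E\|\mathcal S-\mathcal S^0\|\le C\sqrt\gamma$ at $\hat E_n$. Enlarging $C$ extends this to all $\gamma<1$.

For the tone (11), the denominator in $\mathcal S^0$ equals $i(\operatorname{Re}\vartheta_n+\gamma|x_n|^2)/N$. Also $|\phi_n^\dagger\mathcal T^0(v_n,0)|^2=\operatorname{Re}\vartheta_n/N$. Hence $\mathcal S^0$ gives the shares

$$\alpha_d^0=\frac{4s_n|x_{n,d}|^2}{(1+s_n|x_n|^2)^2}. \tag{S14}$$

Since $|\partial\alpha_d^0/\partial\ln s_n|\le1$, replacing $s_n$ by $s^*$ costs at most $\eta$. The choice of levels does not involve the $x_n$. The resulting $k$ shares are thus independent, lie in $[0,1]$, and by symmetry have mean $\alpha^*_{\beta,L}/L$. Averaging them proves Eq. (12).

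For an arbitrary $E$ and $v$, define $g_{nj}$ with $E$ in place of $E_n$. Equation (S13) then bounds the total absorbance of $\mathcal S^0$ by $4s_n|x_n|^2/(1+s_n|x_n|^2)^2$. Whenever (10a) holds, the same error estimate gives $\mathbb E\alpha\le\alpha^*_{\beta,L}+C\sqrt\gamma$, as stated in the conclusions.

*A bound on the spectrum.* Put $\chi_n^2=(\sum_jg_{nj})^2+\sum_jg_{nj}^2$. We show that $\mathbb E\chi_n\le C$ for a uniformly chosen level. The argument uses moments of determinants, as in the theory of level curvatures [19]. Let

$$\mathcal Z_p=\int\prod_{i<j\le p}|E_i-E_j|^\beta\,e^{-\beta N\sum_iE_i^2/4}\,d^pE.$$

Let $H_p$ be the $p\times p$ Gaussian matrix with this eigenvalue weight. The Schur complement formula reads

$$\det(E-H_N)=\det(E-H_{N-1})\Big(E-h_0-\sum_j\frac{|\xi_j|^2}{N(E-E_j')}\Big).$$

Here the $E_j'$ are the eigenvalues of $H_{N-1}$, the $\xi_j$ are independent standard Gaussians, and $h_0$ is an independent centered Gaussian of variance $2/(\beta N)$.

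Take the $\beta$-th absolute moment and integrate against $e^{-\beta NE^2/4}dE$. The left side gives $\mathcal Z_{N+1}/\mathcal Z_N$. On the right, the weight of $(E,E_1',\dots,E_{N-1}')$ is $\mathcal Z_N/\mathcal Z_{N-1}$ times the joint eigenvalue density of $H_N$. Therefore

$$\mathbb E\Big|E_n-h_0-\sum_{j\ne n}g_{nj}|\xi_j|^2\Big|^\beta=\frac{\mathcal Z_{N+1}\mathcal Z_{N-1}}{\mathcal Z_N^2}=\Big(\frac2{\beta N}\Big)^{\beta/2}\frac{\Gamma(1+\beta(N+1)/2)}{\Gamma(1+\beta N/2)}\to1.$$

Here $\Gamma(\cdot)$ is Euler's function, and we used Mehta's integral [20],

$$\mathcal Z_p=(2\pi)^{p/2}\Big(\frac2{\beta N}\Big)^{p/2+\beta p(p-1)/4}\prod_{j=1}^p\frac{\Gamma(1+\beta j/2)}{\Gamma(1+\beta/2)}.$$

Both $E_n$ and $h_0$ have bounded second moments, so $\mathbb E\big|\sum_jg_{nj}|\xi_j|^2\big|\le C$. For a fixed spectrum, this sum has root mean square at least $\chi_n$. For Gaussian polynomials of degree two, the mean modulus is at least an absolute constant times the root mean square [16]. Hence $\mathbb E\chi_n\le C$.

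*Existence of admissible levels.* By Markov's inequality there is a $\Lambda_0$ such that, with probability at least $1-\epsilon/4$, half of the levels have $\chi_n\le\Lambda_0$. These levels are at least $1/(N\Lambda_0)$ apart. Taking every $\lceil\sqrt N\rceil$-th one, we can choose a set $\mathcal N$ of any fixed size $k'$ within which $|g_{nj}|\le\Lambda_0/\sqrt N$.

For $n\in\mathcal N$, first omit the terms $j\in\mathcal N$ from Eqs. (9) and (10). The three quantities in (10a) then have means bounded in terms of $\Lambda_0$, $M$ and $\kappa$, for large $N$. We can therefore choose $\Lambda$, independently of $\gamma$, $\eta$ and $k'$, so that with probability at least $1-\epsilon/4$ half of $\mathcal N$ satisfies (10a) with threshold $\Lambda/2$.

Condition on the spectrum and on the $u_j$ with $j\notin\mathcal N$. For each level in that half, (10b) with tolerance $\eta/2$ is a condition on $u_n$ alone, so these events are independent. Since $\|K_n\|\le\Lambda$, their probabilities have a positive lower bound independent of $N$ and $k'$. For large $k'$, at least $k$ of them occur with probability at least $1-\epsilon/4$.

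The omitted terms tend to zero in probability as $N\to\infty$. The margins $\Lambda/2$ and $\eta/2$ absorb them, so $k$ admissible levels exist with probability at least $1-\epsilon$.

*Orthonormal amplitudes.* The exact GOE or GUE amplitudes follow from the Gaussian ones by Gram–Schmidt orthonormalization, with the antenna columns taken first. This multiplies every $\phi_j$ by one common triangular matrix of size $M+L$. At fixed $\gamma$ this matrix tends to the identity in probability as $N\to\infty$. Its antenna block involves only the $u_j$, so the choice of levels remains independent of the Gaussian target amplitudes.

Each of $u_n$, $x_n$, $K_n$, $\vartheta_n$ and $\mathcal K$ therefore changes by $o_P(1)$ for the finitely many levels used. The same margins preserve the existence statement, and the error estimate acquires the term $o(1)$ in Eq. (12).
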